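\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\triv}{\{1\}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Bmin}{\mathfrak{B}^{\min}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Chief factors in Hausdorff groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reid and Wesolek proved a Schreier refinement theorem for the non-abelian chief factors of a Polish group, by way of descriptive set theory and a theory of normal compressions. We give a one-page proof that uses only commutators and the fact that centralizers are closed. It produces the required chief factor by an explicit formula, and it is valid in every Hausdorff topological group.

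The same method yields short proofs of their trichotomy for topologically characteristically simple groups and of the invariance of the three types under association. The latter result also holds without the Polish hypothesis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A normal factor of a topological group $G$ is a quotient $K/L$ of closed normal subgroups $L<K$ of $G$. It is a chief factor when $L$ and $K$ are the only closed normal subgroups of $G$ in the interval between them. For abstract groups, a chief factor is moved from one normal series to another by the isomorphism theorems. This method is unavailable for topological groups, where a product of closed normal subgroups may fail to be closed.

C.~Reid and P.~Wesolek \cite{RW} found a replacement for isomorphism, called association, and proved a refinement theorem for Polish groups in terms of it. That theorem underlies their Jordan--H\"older theorem for locally compact groups \cite{RW_EC} and the structure theory in \cite{RW_LC}; see \cite[\S 2]{CW} for a survey. The purpose of this article is to give a simpler proof of the refinement theorem, and then of the two theorems on types that accompany it. All topological groups are assumed Hausdorff. The definitions come from \cite{RW}, but none of its results is assumed.

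\subsection{The refinement theorem}

\begin{defn}
Two normal factors $K/L$ and $A/B$ of $G$ are \textbf{associated} if
\[
\ol{KB}=\ol{AL},\qquad K\cap\ol{LB}=L,\qquad A\cap\ol{LB}=B.
\]
The \textbf{centralizer} $\CC_G(K/L)$ consists of all $g\in G$ with $[g,k]\in L$ for every $k\in K$.
\end{defn}

\begin{thm}[See \S\ref{sec:series}]\label{thm:refinement}
Suppose that $K/L$ is a non-abelian chief factor of a topological group $G$ and that
\[
\triv=G_0\le G_1\le\dots\le G_n=G
\]
are closed normal subgroups. For exactly one $i\in\{0,\dots,n-1\}$, the group $G$ has a non-abelian chief factor $A/B$ that is associated to $K/L$ and satisfies $G_i\le B<A\le G_{i+1}$. This $i$ is the least index with $G_{i+1}\nleq\CC_G(K/L)$, and one may take
\[
B=G_{i+1}\cap\CC_G(K/L),\qquad A=\ol{[K,G_{i+1}]B}.
\]
No other interval of the series contains a normal factor associated to $K/L$.
\end{thm}

For Polish $G$, this is \cite[Theorems 1.14 and 6.11]{RW}, apart from the formula for $A$. The proof there, which is the only earlier one we know, has two stages. The first finds an associated \emph{normal} factor and works in any topological group. The second extracts a \emph{chief} factor, by two applications of a theorem on normal compressions, that is, continuous injective homomorphisms whose image is dense and normal \cite[Theorem 3.9]{RW}. That theorem rests on a factorization through a semidirect product, and the topology of the semidirect product is obtained from the Lusin--Souslin theorem, Baire category and automatic continuity. The compression theorem is false for general topological groups (\S\ref{ex:compression}).

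Our proof dispenses with the second stage and everything on which it depends. The factor $A/B$ above is already chief, as one sees from the inclusion $[L,G_{i+1}]\le B$.

\begin{rmk}
The choice of $i$ and $B$, and the check of the association equations, follow the first stage of the proof in \cite{RW}. The numerator used there is $\ol{[R,K]B}$, where $R$ is the set of elements of $G_{i+1}$ that induce inner automorphisms of $K/L$. The new step is the direct proof of minimality in Proposition~\ref{prop:least}. Its nearest relative is the dense centralizer argument of \cite[Proposition 3.8]{RW}, which is carried out in the semidirect product. We argue inside $G$, where conjugation is continuous from the outset.
\end{rmk}

\subsection{Chief blocks and their types}

Non-abelian chief factors are associated exactly when their centralizers agree (Lemma~\ref{lem:association}), which justifies the next definition.

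\begin{defn}
The association classes of non-abelian chief factors of $G$ are its \textbf{chief blocks}; they form a set $\mf{B}_G$. The class of $K/L$ is written $[K/L]$, and $\CC_G(\mf{a})$ is the common centralizer of the members of $\mf{a}$. Blocks are ordered by inclusion of their centralizers.

A closed normal subgroup $N$ \textbf{covers} $\mf{a}$ if $A\le N$ for some $A/B\in\mf{a}$. If there is a least such $N$, it is denoted by $G_{\mf{a}}$, and $\mf{a}$ is called \textbf{minimally covered}. These blocks form a poset $\Bmin_G$.
\end{defn}

\begin{defn}\label{def:component}
Let $M\le G$ be closed and let $S$ be the least closed normal subgroup of $G$ containing $M$. Call $M$ a \textbf{component} of $G$ if
\begin{enumerate}[(a)]
\item $S$ normalizes $M$;
\item $M/\Z(M)$ is not abelian; and
\item $S$ centralizes each proper closed normal subgroup of $M$.
\end{enumerate}
When its components generate a dense subgroup, $G$ is of \textbf{semisimple type}.
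\end{defn}

\begin{defn}
For $\Gamma\le\Aut(G)$, a non-trivial group $G$ is \textbf{$\Gamma$-simple} if $\triv$ and $G$ are its only $\Gamma$-invariant closed normal subgroups. It is \textbf{topologically characteristically simple} if it is $\Aut(G)$-simple. Such a group is of \textbf{weak type} if $\Bmin_G$ is empty. It is of \textbf{stacking type} if $\Bmin_G$ is non-empty and any $\mf{a},\mf{b}\in\Bmin_G$ satisfy $\psi.\mf{a}<\mf{b}$ for some $\psi\in\Aut(G)$.
\end{defn}

\begin{thm}[See Theorem~\ref{thm:trichotomy}]\label{thmintro:trichotomy}
Every topologically characteristically simple group has exactly one of the types weak, semisimple and stacking.
\end{thm}

\begin{thm}[See \S\ref{sec:invariance}]\label{thm:invariance}
In any topological group, associated non-abelian chief factors have the same type.
\end{thm}

Theorem~\ref{thmintro:trichotomy} is \cite[Theorem 9.16]{RW}, where it is deduced from a theory of extensions of chief blocks. Theorem~\ref{thm:invariance} is proved for Polish groups in \cite[Proposition 9.19]{RW}, using morphisms of chief block spaces. Neither theory is needed below. The article ends with two examples that explain the form of the proof.

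\section{Preliminaries}

We write $\Norm(G)$ for the set of closed normal subgroups of $G$, $\Z(G)$ for the center, and $\Aut(G)$ for the group of automorphisms that are homeomorphisms. A minimal closed normal subgroup is a minimal element of $\Norm(G)\setminus\{\triv\}$. Commutator subgroups $[X,Y]$ are taken in the abstract sense. If $X$ and $Y$ are normal, then $[X,Y]$ is normal and lies in $X\cap Y$.

In a Hausdorff group, the centralizer of any subset is a closed subgroup, and so is the normalizer of any closed subgroup. Applying the first fact to the image of $N$ in $G/M$ gives the following.

\begin{obs}\label{obs:closed}
Let $X$, $Y$ and $N$ be normal subgroups of $G$ and let $M\in\Norm(G)$. If $[X,N]\le M$ and $[Y,N]\le M$, then $[\ol{XY},N]\le M$.
\end{obs}

\section{Chief factors in normal series}\label{sec:series}

We now prove Theorem~\ref{thm:refinement}. Throughout this section, $K/L$ is a non-abelian chief factor of a topological group $G$, and $C:=\CC_G(K/L)$. Note that $L\le C\in\Norm(G)$.

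\begin{lem}\label{lem:basic}
Let $M$ and $N$ be normal subgroups of $G$, neither contained in $C$.
\begin{enumerate}[(1)]
\item $K\cap C=L$. In particular, $K\nleq C$.
\item $K=\ol{[K,N]L}\le\ol{NL}$.
\item $[M,N]\nleq C$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $K\cap C$ and $\ol{[K,N]L}$ are closed normal subgroups between $L$ and $K$. The first is not $K$, because $K/L$ is non-abelian, and the second is not $L$, because $N\nleq C$. This gives (1) and (2).

If $[M,N]\le C$, then the images of $M$ and $N$ in $G/C$ commute, and so do their closures. By (2), each closure contains the image of $K$. Hence $[K,K]\le K\cap C=L$, a contradiction.
\end{proof}

\begin{prop}\label{prop:least}
Let $N\in\Norm(G)$ with $N\nleq C$, and set
\[
B:=N\cap C,\qquad A:=\ol{[K,N]B}.
\]
Then $A\le N$, and $A/B$ is a non-abelian chief factor of $G$ associated to $K/L$.
\end{prop}

\begin{proof}
Plainly $A,B\in\Norm(G)$ and $B\le A\le N$. Lemma~\ref{lem:basic}(3) gives first $A\nleq C$ and then $[A,A]\nleq C$, so $A/B$ is non-abelian.

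To see that $A/B$ is chief, take $M\in\Norm(G)$ with $B<M\le N$. Then $M\nleq C$, so $K\le\ol{ML}$ by Lemma~\ref{lem:basic}(2). Moreover,
\[
[M,N]\le M\qquad\text{and}\qquad [L,N]\le L\cap N\le B\le M.
\]
Observation~\ref{obs:closed} yields $[K,N]\le M$, and therefore $A\le M$.

Finally, $\ol{AL}=\ol{[K,N]LB}=\ol{KB}$ by Lemma~\ref{lem:basic}(2). The other two association equations hold because $\ol{LB}\le C$, while $K\cap C=L$ and $A\cap C=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refinement}]
As $G_0\le C$ and $G_n\nleq C$, there is a unique $i$ with $G_i\le C$ and $G_{i+1}\nleq C$. Proposition~\ref{prop:least} with $N=G_{i+1}$ supplies the stated chief factor, and $G_i\le G_{i+1}\cap C=B$.

Now let $A'/B'$ be any normal factor associated to $K/L$ with $G_j\le B'<A'\le G_{j+1}$. From $[K,B']\le K\cap\ol{LB'}=L$ we get $B'\le C$. From $K\le\ol{A'L}$ and $K\nleq C$ we get $A'\nleq C$. Thus $G_j\le C$ and $G_{j+1}\nleq C$, so $j=i$.
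\end{proof}

\section{Chief blocks}

The refinement theorem is now established. This section and the next concern Theorems~\ref{thmintro:trichotomy} and~\ref{thm:invariance}.

\subsection{Centralizers and covering}

The first two lemmas appear in \cite[Proposition 6.8 and \S 7]{RW}. We prove them to keep the account self-contained.

\begin{lem}\label{lem:association}
Non-abelian chief factors $K/L$ and $A/B$ of $G$ are associated if and only if $\CC_G(K/L)=\CC_G(A/B)$.
\end{lem}

\begin{proof}
Put $C:=\CC_G(K/L)$. Suppose that the factors are associated. Both $[K,C]$ and $[B,C]$ lie in $\ol{LB}$, and $A\le\ol{KB}$. By Observation~\ref{obs:closed}, $[A,C]\le A\cap\ol{LB}=B$. Thus $C\le\CC_G(A/B)$, and equality follows by symmetry.

Suppose instead that $C=\CC_G(A/B)$. Then $\ol{LB}\le C$, so Lemma~\ref{lem:basic}(1) gives $K\cap\ol{LB}=L$ and $A\cap\ol{LB}=B$. Since neither $K$ nor $A$ lies in $C$, Lemma~\ref{lem:basic}(2) gives $K\le\ol{AL}$ and $A\le\ol{KB}$. Hence $\ol{KB}=\ol{AL}$.
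\end{proof}

\begin{lem}\label{lem:cover}
Let $G$ be a topological group.
\begin{enumerate}[(1)]
\item A subgroup $N\in\Norm(G)$ covers $\mf{a}\in\mf{B}_G$ if and only if $N\nleq\CC_G(\mf{a})$. If $M$ and $N$ cover $\mf{a}$, then so do $\ol{[M,N]}$ and $M\cap N$.
\item For $\mf{a},\mf{b}\in\Bmin_G$, we have $\mf{a}\le\mf{b}$ if and only if $G_{\mf{a}}\le G_{\mf{b}}$.
\item If $M$ is a non-abelian minimal closed normal subgroup of $G$, then $[M/\triv]\in\Bmin_G$.
\end{enumerate}
\end{lem}

\begin{proof}
The equivalence in (1) follows from Lemma~\ref{lem:basic}(1) and Proposition~\ref{prop:least}, and the remaining claim from Lemma~\ref{lem:basic}(3). For $\mf{c}\in\Bmin_G$ and $N\in\Norm(G)$, part (1) says that exactly one of $N\le\CC_G(\mf{c})$ and $G_{\mf{c}}\le N$ holds. Therefore
\[
\CC_G(\mf{a})\le\CC_G(\mf{b})\iff G_{\mf{b}}\nleq\CC_G(\mf{a})\iff G_{\mf{a}}\le G_{\mf{b}},
\]
proving (2). For (3), Lemma~\ref{lem:basic}(2) shows that every closed normal subgroup covering $[M/\triv]$ contains $M$.
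\end{proof}

\subsection{Minimally covered blocks in a dense product}

The argument of Proposition~\ref{prop:least} also transports minimally covered blocks. The next result takes the place of \cite[Theorem 8.7 and Proposition 8.14]{RW} in the proof of Theorem~\ref{thm:invariance}.

\begin{prop}\label{prop:transport}
Let $H$ be a topological group and let $K,C\in\Norm(H)$ satisfy $K\cap C=\triv$ and $\ol{KC}=H$. Then the posets $\Bmin_K$ and $\Bmin_{H/C}$ are isomorphic.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cover}(1), each block of $H$ is covered by exactly one of $K$ and $C$: by at least one because $KC$ is dense, and by at most one because $K\cap C=\triv$. Let $\mc{S}$ be the set of blocks covered by $K$. We identify both posets with $\mc{S}\cap\Bmin_H$.

Since $C$ centralizes $K$, a closed normal subgroup of $K$ is normalized by $\ol{KC}=H$. Thus $\Norm(K)=\{N\in\Norm(H)\mid N\le K\}$. For these subgroups, the notions of chief factor, association and covering are the same in $K$ as in $H$, so $\mf{B}_K$ is identified with $\mc{S}$. If $N\in\Norm(H)$ covers $\mf{b}\in\mc{S}$, then so does $N\cap K$. Hence $\mf{b}$ is minimally covered in $K$ exactly when it is so in $H$, and then $K_{\mf{b}}=H_{\mf{b}}$. The orders agree by Lemma~\ref{lem:cover}(2).

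The chief factors of $H/C$ correspond to the chief factors $X/Y$ of $H$ with $C\le Y$, the centralizer in $H/C$ being $\CC_H(X/Y)/C$. A block $\mf{b}$ of $H$ has such a representative if and only if $C\le\CC_H(\mf{b})$; for sufficiency, use Proposition~\ref{prop:least} with $N=H$. This identifies $\mf{B}_{H/C}$ with $\mc{S}$ as a poset, in such a way that $N/C$ covers $\mf{b}$ exactly when $N$ does.

If $\mf{b}\in\mc{S}$ is minimally covered in $H$, then $\ol{H_{\mf{b}}C}/C$ is the least closed normal subgroup of $H/C$ covering it. Conversely, suppose that $H/C$ has a least closed normal subgroup $R/C$ covering $\mf{b}$. By Lemma~\ref{lem:cover}(1), $\ol{[R,K]}$ covers $\mf{b}$. If $N\in\Norm(H)$ also covers $\mf{b}$, then $R\le\ol{NC}$. As $[N,K]\le N$ and $[C,K]=\triv$, Observation~\ref{obs:closed} gives $\ol{[R,K]}\le N$. Thus $\mf{b}$ is minimally covered in $H$.
\end{proof}

\section{Types of chief factors}

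\subsection{The trichotomy}

We need one fact about components, which is part of \cite[Proposition 5.11]{RW}. As there, and as in finite group theory, the tool is the Three Subgroups Lemma \cite[5.1.10]{Rob}: if subgroups $X,Y,Z$ of a group satisfy $[[X,Y],Z]=[[Y,Z],X]=\triv$, then $[[Z,X],Y]=\triv$.

\begin{lem}\label{lem:component}
In a centerless group $G$ of semisimple type, every component $M$ is a non-abelian minimal closed normal subgroup.
\end{lem}

\begin{proof}
Let $S$ be the least closed normal subgroup containing $M$. We claim that a component $P\nleq S$ centralizes $S$. Apply conditions (a)--(c) of Definition~\ref{def:component} to $P$. The group $[S,P]$ lies in $S$ and in the normal closure of $P$, so (a) gives $[[S,P],P]\le S\cap P$. By (c), $S\cap P$ is central in $P$, and hence
\[
[[[S,P],P],P]=\triv.
\]
By (b) and (c), $[P,P]$ is dense in $P$. The Three Subgroups Lemma therefore shows that $[[X,P],P]=\triv$ implies $[X,P]=\triv$, for any $X\le G$. Taking $X=[S,P]$ and then $X=S$ proves the claim.

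It follows that $S\CC_G(S)$ is dense in $G$. This subgroup normalizes $M$ and centralizes each proper closed normal subgroup of $M$, so $G$ does the same. As $\Z(G)=\triv$, the only proper closed normal subgroup of $M$ is $\triv$. Lastly, $M$ is non-abelian by (b).
\end{proof}

The proof of the trichotomy combines the ideas of \cite[Proposition 5.13 and Lemma 9.12]{RW}, applied directly to the subgroups $G_{\mf{a}}$.

\begin{thm}\label{thm:trichotomy}
Let $G$ be a $\Gamma$-simple topological group, where $\Gamma\le\Aut(G)$. Then $G$ has exactly one of the three types, determined as follows.
\begin{enumerate}[(1)]
\item $G$ is of weak type if and only if $\Bmin_G$ is empty.
\item $G$ is of semisimple type if and only if $\Bmin_G$ is a non-empty antichain. In this case $\Gamma$ is transitive on $\mf{B}_G$.
\item $G$ is of stacking type if and only if $\Bmin_G$ is not an antichain. In this case any $\mf{a},\mf{b}\in\Bmin_G$ satisfy $\psi.\mf{a}<\mf{b}$ for some $\psi\in\Gamma$.
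\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is the definition. If $G$ is of semisimple type, then it has a component, so it is non-abelian and hence centerless. By Lemmas~\ref{lem:component} and~\ref{lem:cover}(3), $G$ then has a minimal closed normal subgroup, and $\Bmin_G\neq\emptyset$. Weak type thus excludes the other two, and we may assume that $\Bmin_G\ne\emptyset$.

Let $\mf{a}\in\Bmin_G$ and $\triv\ne N\in\Norm(G)$. The closed normal subgroup $\bigcap_{\psi\in\Gamma}\CC_G(\psi.\mf{a})$ is proper and $\Gamma$-invariant, so it is trivial. Therefore $N$ covers some $\psi.\mf{a}$; that is,
\begin{equation}\label{eq:translate}
G_{\psi.\mf{a}}=\psi(G_{\mf{a}})\le N\quad\text{for some }\psi\in\Gamma.\tag{$*$}
\end{equation}

Suppose that $G$ has no minimal closed normal subgroup. By the first paragraph, $G$ is not of semisimple type. Given $\mf{a},\mf{b}\in\Bmin_G$, choose $N\in\Norm(G)$ with $\triv<N<G_{\mf{b}}$. Then \eqref{eq:translate} and Lemma~\ref{lem:cover}(2) give $\psi\in\Gamma$ with $\psi.\mf{a}<\mf{b}$. So $G$ is of stacking type, and $\Bmin_G$ is not an antichain.

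Suppose now that $G$ has a minimal closed normal subgroup $M$. By \eqref{eq:translate}, every $G_{\mf{a}}$ is a $\Gamma$-translate of $M$. Hence $M$ is non-abelian and $\Bmin_G$ is an antichain, which rules out stacking type. Distinct translates of $M$ intersect trivially, so they commute, and by $\Gamma$-simplicity the translates generate a dense subgroup. Every closed normal subgroup of $M$ is consequently normal in $G$, and so equals $\triv$ or $M$. Thus the translates of $M$ are components, and $G$ is of semisimple type. Finally, any $\mf{b}\in\mf{B}_G$ is covered by some translate $\psi(M)$, since $\CC_G(\mf{b})$ is closed and proper. Minimality forces $\mf{b}=[\psi(M)/\triv]$, so $\Gamma$ is transitive on $\mf{B}_G$.
\end{proof}

\subsection{Invariance under association}\label{sec:invariance}

A chief factor $K/L$ of $G$ is $\Gamma$-simple for the group $\Gamma$ of automorphisms induced by $G$. By Theorem~\ref{thm:trichotomy}, it has a type, and this type depends only on the poset $\Bmin_{K/L}$.

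\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Let $K_1/L_1$ and $K_2/L_2$ be associated non-abelian chief factors, with common centralizer $C$. Association gives $\ol{K_1C}=\ol{K_2C}$; call this group $H$. For $j=1,2$ we have $K_j\cap C=L_j$, so Proposition~\ref{prop:transport} applies to the subgroups $K_j/L_j$ and $C/L_j$ of $H/L_j$. Both posets $\Bmin_{K_j/L_j}$ are therefore isomorphic to $\Bmin_{H/C}$, and the two types agree.
\end{proof}

\section{Examples}

Let $S:=\Sym(\Nb)$ with the topology of pointwise convergence, and let $\Alt(\Nb)$ be its subgroup of finitely supported even permutations. It is classical that $\Alt(\Nb)$ is dense and lies in every non-trivial normal subgroup, so $S$ is topologically simple.

\subsection{The role of the commutator}

For abstract groups, the Zassenhaus lemma would suggest $(K\cap N)B$ as the numerator in Proposition~\ref{prop:least}. This choice fails even for Polish groups. To see why, we apply the semidirect product construction of \cite[Theorem 3.6]{RW} to an example from F.~Le Ma\^{i}tre's appendix to \cite{RW}.

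Let $N$ be the discrete group of finitely supported permutations of $\Nb$. The conjugation action of $S$ on $N$ has open stabilizers, so $G:=N\rtimes S$ is a Polish group. Put $K:=G$ and let $L$ be the kernel of the quotient map $G\to S$ given by $(f,s)\mapsto fs$. Then $K/L$ is a non-abelian chief factor with centralizer $L$, and $B=N\cap L=\triv$. The factor $\ol{(K\cap N)B}/B=N$ is not chief, as it properly contains $\Alt(\Nb)$. Proposition~\ref{prop:least} returns $A=[G,N]=\Alt(\Nb)$.

\subsection{Normal compressions of non-Polish groups}\label{ex:compression}

A special case of \cite[Theorem 3.9]{RW} says that if $D\to H$ is a normal compression of non-abelian Polish groups and $H$ is topologically simple, then $\ol{[D,D]}$ is topologically simple. Let $D$ be $\Sym(\Nb)$ with the discrete topology. The identity map $D\to S$ is a normal compression, yet $[D,D]$ has the proper non-trivial closed normal subgroup $\Alt(\Nb)$. The Polish hypothesis therefore cannot be dropped from the compression theorem, although it can be dropped from the refinement theorem.

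\end{document}
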